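\documentclass[12pt,reqno]{amsart}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\newtheorem{Remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\mathbf{e}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

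\title[Long time behaviour of the DPCM]{Long time behaviour of the Diffusion Poisson Coupled Model with free boundaries.\\ Global solutions and convergence to travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Diffusion Poisson Coupled Model describes the oxide layer which covers steel canisters in a nuclear waste repository. It consists of three drift-diffusion equations and a Poisson equation between two moving interfaces. Simulations indicate that its solutions exist for all time and settle on a travelling wave. We prove this in the regime of fast electrons and dilute oxygen vacancies, for a (nearly) irreversible release of iron and a non degenerate contact with the metal. The Debye length, the applied potential and the cation current need not be small. If an explicit number $G_0$ is positive, the width of the layer stays between two positive constants and every solution issued from a given bounded set converges to a travelling wave. If $G_0<0$, the only other possibility is dissolution in finite time, and it occurs for thin layers. No free energy is used. The proof rests on a maximum principle for the primitive of the charge, which holds arbitrarily far from equilibrium.
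\end{abstract}

\maketitle
\tableofcontents

\subsection*{Index of Notation}
\begin{center}
\begin{tabular}{ll}
$\psi_0,\psi_1$ & Equation~\eqref{psi}. Potential drops at the interfaces.\\
$\e$ & Equation~\eqref{e}. The small parameters $(\eps,\delta,\chi,\eta)$.\\
$\beta_U^\G,\gamma_U^\G$ & Equation~\eqref{betagamma}. Coefficients of the reaction rates for $\e=0$.\\
$G$, $G_0$ & Equations~\eqref{G}, \eqref{G0}. Growth function and its limit for thin layers.\\
$u$, $F$, $g$ & Equation~\eqref{S}. Unknown and nonlinearities on the fixed interval.\\
$[w]$ & Subsection~\ref{ss.not}. Oscillation of the primitive of $w$.\\
$u_*(L)$, $u^\circ$ & Propositions~\ref{p.steady}, \ref{p.asympt}. Steady profile and its limit as $L\downarrow0$.\\
$h$ & Equation~\eqref{PB}. Equilibrium density of the electrons.
\end{tabular}
\end{center}

\section{Introduction}

The Diffusion Poisson Coupled Model (DPCM) was proposed by Bataillon \textit{et al.}~\cite{BBC10} to predict the corrosion of the steel canisters used for the geological storage of nuclear waste. A layer of magnetite separates the metal from an aqueous solution. Electrons, ferric cations and oxygen vacancies drift and diffuse in this layer and react at its two faces. The layer grows into the metal and is dissolved by the solution. Since the model has to be trusted over centuries, its behaviour for large times is the main issue. The computations of~\cite{BBC10,BBCF12} show that after a transient the width stabilizes and the layer advances rigidly into the metal: the solution approaches a travelling wave.

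Several parts of this picture are known. When the interfaces do not move, solutions exist for all time, see~\cite{CLV15,HPR18} and, for a thermodynamically consistent variant, \cite{CCMRV}. Travelling waves are constructed in~\cite{CG16} under an electroneutrality assumption, and in~\cite{BCZ21} for the complete model, by a computer-assisted proof for particular parameters. The evolution with moving interfaces has been studied for models with one species and no electric field. Merlet, Venel and Zurek~\cite{MVZ} build weak solutions of such a model by minimizing movements. They stress that, for the DPCM itself, no estimate is known which keeps the width away from zero. Canc\`es, Chainais-Hillairet and Dupouy~\cite{CCD25} treat another scalar model and observe the convergence to its travelling wave numerically. As far as we know, neither global existence nor convergence to a travelling wave has been established for the DPCM with free boundaries.

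Part of the difficulty is already present on a fixed interval. A corroding layer carries a current, so the limit is not an equilibrium, and entropy methods do not identify it. For drift-diffusion systems, the global stability of one dimensional steady currents is known when they are weak~\cite{CIL22}; the general case is listed as open in the recent survey~\cite{J26}.

In this paper we prove global existence, a lower bound on the width and convergence to a travelling wave for the DPCM with its three species, its self-consistent potential and its two free boundaries. We do so in an asymptotic regime, described below, in which the electrostatic coupling and the cation current remain of order one.

\subsection{Presentation of the model}\label{ss.model}

The oxide occupies the interval $(X_0(t),X_1(t))$, of width $L:=X_1-X_0$. The solution lies on its left and the metal on its right. We denote by $P$, $N$, $C$ the densities of cations, electrons and vacancies and by $\Psi$ the electric potential. We set $(z_P,z_N,z_C)=(3,-1,2)$, $\eps_P=1$ and $\eps_N=\eps$. For $U\in\{P,N,C\}$, the scaled model~\cite{BBCF12,BCZ21} reads
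\begin{subequations}\label{P}
\begin{align}
&\eps_U\pt_tU+\pt_xJ_U=0,\qquad J_U=-\pt_xU-z_UU\pt_x\Psi&&\text{in }(X_0,X_1),\\
&-\lambda^2\pt_x^2\Psi=3P-N+2C-5&&\text{in }(X_0,X_1),\\
&-J_U+\eps_UU\dot X_0=r_U^0,\qquad \Psi-\alpha_0\pt_x\Psi=0&&\text{at }X_0,\\
&J_U-\eps_UU\dot X_1=r_U^1,\qquad \Psi+\alpha_1\pt_x\Psi=V&&\text{at }X_1,\\
&\dot X_1=-\kappa\,r_C^1,\qquad \dot X_0=\delta k_de^{5a_d\psi_0}+(1-\Pi)\dot X_1 .
\end{align}
\end{subequations}
Here $\lambda$ is the Debye length, $\Pi$ the Pilling--Bedworth ratio and $V$ the applied potential. The potentials of zero charge have been absorbed in $V$ and in the rate constants. In terms of
\be\label{psi}
\psi_0:=\Psi(X_0),\qquad\psi_1:=\Psi(X_1)-V,
\ee
the outgoing fluxes are given, for $\G\in\{0,1\}$ and $(n_0,n_1)=(2,3)$, by
\be\label{rates}
\begin{aligned}
r_P^0&=m_P^0e^{3b_P^0\psi_0}P-\chi e^{-3a_P^0\psi_0}(P^m-P),\\
r_P^1&=m_P^1e^{3b_P^1\psi_1}P-k_P^1e^{-3a_P^1\psi_1}(P^m-P),\\
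r_C^\G&=m_C^\G e^{n_\G b_C^\G\psi_\G}C-\delta k_C^\G e^{-n_\G a_C^\G\psi_\G}(1-C/4),\\
r_N^0&=\eps\big(\hat\beta(\psi_0)N-\hat\gamma(\psi_0)\big),\qquad
r_N^1=m_N\Big(N-\frac\nu\eta\log\big(1+\eta e^{\psi_1}\big)\Big).
\end{aligned}
\ee
We have singled out four parameters,
\be\label{e}
\e:=(\eps,\delta,\chi,\eta),\qquad\eps,\delta>0,\quad\chi,\eta\ge0,\qquad|\e|:=\max(\eps,\delta,\chi,\eta).
\ee
\begin{enumerate}[($\circ$)]
\item $\eps$ is the ratio of the diffusion coefficients of cations and electrons. It is very small in applications. The factor $\eps$ in $r_N^0$ means that electrons react with the solution on the time scale of the ions.
\item $\delta$ measures the rates at which vacancies are created and the oxide is dissolved. For small $\delta$ the vacancies are dilute and the interfaces move at a speed of order $\delta$.
\item $\chi$ is the rate at which dissolved iron returns to the oxide. For $\chi=0$ the release is irreversible.
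\item $\eta>0$ corresponds to the contact law of~\cite{BBC10}. For $\eta=0$ we read $r_N^1=m_N(N-\nu e^{\psi_1})$. This is the law which replaces it in~\cite{CCMRV} for thermodynamical reasons.
\end{enumerate}

\subsection{The growth function}

Let us write $C=\delta c$ and set $\hat r_C^\G:=r_C^\G/\delta$, $\hat r_P^\G:=r_P^\G$, $\hat r_N^\G:=r_N^\G$. For $\e=0$, these rates are affine functions $\beta^\G_U(\psi_\G)u-\gamma_U^\G(\psi_\G)$ of the corresponding density $u=P,N$ or $c$, with
\be\label{betagamma}
\begin{gathered}
\beta_P^0=m_P^0e^{3b_P^0\psi},\quad\gamma_P^0=0,\qquad
\beta_P^1=m_P^1e^{3b_P^1\psi}+k_P^1e^{-3a_P^1\psi},\quad\gamma_P^1=k_P^1P^me^{-3a_P^1\psi},\\
\beta_C^\G=m_C^\G e^{n_\G b_C^\G\psi},\quad\gamma_C^\G=k_C^\G e^{-n_\G a_C^\G\psi},\qquad
\beta_N^0=\gamma_N^0=0,\quad\beta_N^1=m_N,\quad\gamma_N^1=m_N\nu e^{\psi}.
\end{gathered}
\ee
In this limit the interfaces are at rest. We show in Section~\ref{s.limit} that for each width $L>0$ there is exactly one steady state. It carries a flux $j_C(L)$ of $c$ from the metal to the solution and has a potential drop $\psi_0(L)$. We expect the width to obey $\dot L\approx\delta G(L)$, where
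\be\label{G}
G(L):=\Pi\kappa\,j_C(L)-k_de^{5a_d\psi_0(L)}.
\ee
The function $G$ is smooth and is negative for large $L$. As $L\downarrow0$ it tends to
\be\label{G0}
G_0:=\Pi\kappa\,\frac{\gamma_C^1\beta_C^0-\gamma_C^0\beta_C^1}{\beta_C^0+\beta_C^1}-k_de^{5a_d\psi_0^\circ},\qquad
\psi_0^\circ:=\frac{\alpha_0V}{\alpha_0+\alpha_1},\quad\psi_1^\circ:=-\frac{\alpha_1V}{\alpha_0+\alpha_1},
\ee
where $\beta_C^\G$ and $\gamma_C^\G$ are evaluated at $\psi_\G^\circ$.

\subsection{Notion of solution and main results}

\begin{defini}\label{d.sol}
A \emph{solution} of~\eqref{P} on $[0,\overline T)$ consists of $\mathcal C^1$ functions $X_0<X_1$ and of functions $P,N,C,\Psi$ which are continuous on $\{0\le t<\overline T,\ X_0(t)\le x\le X_1(t)\}$, are smooth up to the interfaces for $t>0$, and satisfy~\eqref{P}--\eqref{rates}.

It is a \emph{travelling wave} if $\dot X_0=\dot X_1$ is constant and $P,N,C,\Psi$ only depend on $x-X_0(t)$.

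A global solution \emph{converges to a travelling wave} if, as $t\uparrow\infty$, the numbers $L(t)$, $\dot X_0(t)$, $\dot X_1(t)$ and the profiles $y\mapsto(P,N,C,\Psi)(X_0(t)+yL(t),t)$ tend to those of the wave, uniformly for $y\in[0,1]$.
\end{defini}

The speed of a travelling wave is $\delta k_de^{5a_d\psi_0}/\Pi>0$. Continuous nonnegative initial data give rise to a unique maximal solution (Proposition~\ref{p.local}). We make the following assumptions.
\begin{itemize}
\item[(H1)] Parameters: the constants $\lambda$, $\alpha_\G$, $\Pi$, $\kappa$, $\eps_C$, $P^m$, $\nu$, $k_d$, $m_P^\G$, $k_P^1$, $m_C^\G$, $k_C^\G$, $m_N$ are positive, $V\in\R$ and $a_d\ge0$. The transfer coefficients are positive with $a_U^\G+b_U^\G=1$. The functions $\hat\beta,\hat\gamma$ are smooth and nonnegative.
\item[(H2)] Initial data: for some given $R\ge1$, the initial width satisfies $1/R\le L^0\le R$, and $P^0$, $N^0$, $C^0/\delta$ are nonnegative functions whose sup norms and Lipschitz constants are at most $R$.
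\end{itemize}

\begin{theo}\label{t.main}
Assume (H1), $G_0\ne0$, and let $R\ge1$. There exist $\epsilon_0,L_-,L_+,R'>0$, depending only on $R$ and on the parameters in (H1), such that for $|\e|\le\epsilon_0$ and for all data satisfying (H2) the following hold.
\begin{enumerate}[(a)]
\item If $G_0>0$, the solution is global, it satisfies
\[
L_-\le L(t)\le L_+,\qquad0\le P,\ N,\ C/\delta\le R'\qquad\text{for all }t\ge0,
\]
and it converges to a travelling wave.
\item If $G_0<0$, either the solution has the properties stated in (a), or the densities obey the same bound and $L(t)\to0$ in finite time. There is $L_c>0$, depending only on the parameters in (H1), such that the second case occurs whenever $L^0\le L_c$.
\end{enumerate}
\end{theo}

The function $G$ also tells which wave is selected, and how fast.

\begin{theo}\label{t.rate}
Assume (H1) and let $R\ge1$. Let $I\subset(0,\infty)$ be a compact interval in which $G$ has exactly one zero $\overline L$, with $G'(\overline L)<0$. There exist $\epsilon_0,\om>0$ such that, for $|\e|\le\epsilon_0$, all solutions whose data satisfy (H2) with $L^0\in I$ are global and converge to one and the same travelling wave, with an error $O(e^{-\om\delta t})$. The width of this wave tends to $\overline L$ as $\e\to0$.
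\end{theo}

\begin{Remark}
If $a_d=0$, then $G_0$ increases from $-\infty$ to $+\infty$ with $V$. Thus there is an explicit threshold potential, above which the layer persists and below which thin layers disappear. Moreover $G=e^{5a_d\psi_0}(H-k_d)$, where $\psi_0(L)$ and $H(L)$ do not depend on $k_d$. By Sard's theorem, all the zeros of $G$ are simple for almost every $k_d$.
\end{Remark}

\subsection{Discussion of the assumptions}

No relation is imposed between the four small parameters, and $\chi=\eta=0$ is allowed. All the other parameters are arbitrary. The limit problem $\e=0$ is therefore still a nonlinear drift-diffusion-Poisson problem, far from equilibrium.

Some restriction on the vacancies is necessary. Whatever the parameters, a sufficiently concentrated $C^0$ leads to blow-up in finite time (Proposition~\ref{p.blowup}).

Our results do not cover the whole model. We have not computed $\epsilon_0$, and we do not claim that the parameters used in the simulations of~\cite{BBC10,BBCF12} lie in our range. In particular, our interfaces are slow compared with the diffusion of the cations. We leave open the cases where $\delta$, $\chi$ or $\eta$ is of order one.

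\subsection{A few words about the proof}

Let the width be frozen and let the electrons be at equilibrium with the metal. Consider the difference $w$ between a cation density and the steady one, and a primitive $q$ of $w$. The key observation is that the corresponding perturbation of the electric field at a point $y$ is, up to a factor, an average of the increments $q(z)-q(y)$ with respect to a \emph{probability} measure (Lemma~\ref{l.green}). This is true in spite of the screening by the electrons and of the control of the voltage. The boundary reactions also have a favourable sign. As a consequence, the oscillation of $q$ decays exponentially. This gives at once the \textit{a priori} bounds, the uniqueness of the steady state and its global stability (Section~\ref{s.limit}).

In Section~\ref{s.full} we return to the full system, which has three time scales. We first show that the solution follows the curve of steady states, so that $\dot L\approx\delta G(L)$ and the width is trapped. We then show that either the time derivative of the solution decays exponentially, or $L$ is eventually monotone and $|\dot L|$ controls this derivative. In both cases the orbit has finite length.

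Several tools are borrowed. Working with the primitive of a density is a classical device for radial chemotaxis models~\cite{JL92}. The contraction of the oscillation is Doeblin's argument for Markov chains. Lemma~\ref{l.tikh} is a version of Tikhonov's theorem (see~\cite{H66}), and the final alternative is the cone condition of invariant manifold theory (see~\cite{MPS88}). The blow-up mechanism is the one of the cell polarization model of~\cite{CHMV12}.

\subsection{Notation and conventions}\label{ss.not}

We set $\X:=\mathcal C([0,1])$, with the sup norm $\|\cdot\|$, and $\Y:=W^{1,1}(0,1)^*\supset\X$. The norm of $\mathcal C^{0,1/2}([0,1])$ is $\|\cdot\|_{1/2}$. For vectors we take the maximum over the components. For $w\in\X$,
\[
[w]:=\max_{0\le y,z\le1}\Big|\int_y^zw\Big|\ \le\ \|w\|_{L^1}
\]
is the oscillation of any primitive of $w$. The Neumann Laplacian $\Delta$ is given by $\langle\Delta w,\vhi\rangle=-\int_0^1w'\vhi'$. Dots denote derivatives with respect to $t$. Since $C$ is a density, generic constants are denoted by $K$. Assumption (H1) is in force throughout.

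\section{The system on a fixed interval}

\subsection{Change of variables}

We set $y:=(x-X_0)/L$ and $s:=\int_0^tL^{-2}$, and we regard $u=(u_P,u_C,u_N):=(P,c,N)$ as a function of $(y,s)$. With $\E:=\mathrm{diag}(1,\eps_C,\eps)$, system~\eqref{P} becomes
\be\label{S}
\E\pt_su=\Delta u+F(u,L;\e),\qquad\pt_sL=\delta L^2g(u,L;\e),
\ee
where $g:=-\Pi\kappa\hat r_C^1-k_de^{5a_d\psi_0}$ and
\[
\langle F_U,\vhi\rangle:=-\int_0^1u_U\big(z_U\Psi'+\eps_UL(\dot X_0+y\dot L)\big)\vhi'-\eps_UL\dot L\int_0^1u_U\vhi-L\sum_\G\hat r_U^\G\vhi(\G).
\]
In this formula $\dot L$ stands for $\delta g$ and $\dot X_0$ for $-\delta\kappa\hat r_C^1-\delta g$. The potential solves
\be\label{Poisson}
-\frac{\lambda^2}{L^2}\Psi''=3P-N+2\delta c-5,\qquad\Big(\Psi-\frac{\alpha_0}L\Psi'\Big)(0)=0,\qquad\Big(\Psi+\frac{\alpha_1}L\Psi'\Big)(1)=V.
\ee
The maps $F$ and $g$ are smooth from $\X^3\times(0,\infty)\times[0,\infty)^4$ into $\Y^3$ and $\R$. Their derivatives are bounded wherever $\|u\|$, $L$, $1/L$ and $|\e|$ are bounded. This includes $\e=0$, because $\eta^{-1}\log(1+\eta e^\psi)=\int_0^1e^\psi(1+r\eta e^\psi)^{-1}dr$.

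\subsection{Linear estimates and local solutions}

Let $k_s(y,z)$ be the kernel of $e^{s\Delta}$. The method of images gives
\[
\|k_s(y,\cdot)-1\|_{W^{1,1}}\le Ks^{-1/2}e^{-s},\qquad\|\pt_yk_s(y,\cdot)\|_{W^{1,1}}\le K/s,
\]
hence $\|e^{s\Delta}f\|_{1/2}\le K(1+s^{-3/4})\|f\|_\Y$. Let $d>0$ and let $w$ be the mild solution (given by Duhamel's formula) of $\pt_sw=d\Delta w+f$. Writing $\|f\|_*:=\sup\|f\|_\Y$ and $\overline w:=\int_0^1w$, we get
\begin{align}
\|w(s)\|&\le\|w(0)\|+K\int_0^s\big(1+(s-r)^{-1/2}\big)\|f(r)\|_\Y\,dr,\label{E1}\\
\|w(s)\|_{1/2}&\le K\big(s^{-1/4}\|w(0)\|+\|f\|_*\big)&&(0<s\le1),\label{E2}\\
\|w(s')-w(s)\|&\le K_T|s'-s|^{1/4}\big(\|w(0)\|_{1/2}+\|f\|_*\big)&&(s,s'\le T),\label{E3}\\
\|w(s)-\overline w(s)\|&\le2\|w(0)\|+K\|f\|_*&&(s\ge0).\label{E4}
\end{align}
For the electrons we use these bounds in the time $s/\eps$, so that the constants do not depend on $\eps$. By ``Gronwall's lemma'' we mean its version for the singular kernel in~\eqref{E1}, see~\cite[Lemma 7.1.1]{He81}.

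We also need a regularity statement. Assume that
\[
\langle f,\vhi\rangle=-\int_0^1f_1\vhi'+\int_0^1f_2\vhi-\sum_\G f^\G\vhi(\G),
\]
where $f_1,f_2,f^\G$ belong, for $s>0$, to the parabolic H\"older class of non integer order $l>0$. Then $q:=\int_0^yw+\int_0^sf^0$ solves $\pt_sq=d\pt_y^2q+f_1+\int_0^yf_2$, with $\pt_sq=f^0$ at $y=0$ and $\pt_sq=\int_0^1f_2-f^1$ at $y=1$. By the Schauder estimates for the Dirichlet problem~\cite[Chapter IV]{LSU}, $q$ is of order $l+2$. Hence
\be\label{E5}
w\text{ is of parabolic H\"older order }l+1\text{ for }s>0.
\ee

\begin{prop}\label{p.local}
For $\e$ as in~\eqref{e}, $L^0>0$ and continuous nonnegative data, system~\eqref{P} has a unique maximal solution, and the densities are nonnegative. If its existence time $s_{\max}$ in the variable $s$ is finite, then $\|u\|+L+1/L$ is unbounded on $[0,s_{\max})$.
\end{prop}

\begin{proof}
The maps $F$ and $g$ are Lipschitz continuous on the sets described above. So~\eqref{E1} and the contraction principle give a unique maximal mild solution of~\eqref{S}, its continuous dependence on the data and the continuation criterion. By~\eqref{E2}, \eqref{E3}, $u$ is of order $1/2$ for $s>0$. The coefficients of $F$ are as regular as $u$, so that $u$ is smooth for $s>0$ by repeated use of~\eqref{E5}. Conversely, a solution in the sense of Definition~\ref{d.sol} is a mild solution.

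Each density solves a linear equation with locally bounded coefficients, whose outgoing fluxes have the form $\beta u-\gamma$ with $\gamma\ge0$. Testing with the negative part of the density and using the trace inequality, we see that this negative part vanishes.
\end{proof}

\subsection{Blow-up of concentrated vacancies}

The next result is not used in the sequel. It only explains the restriction on $C^0$ in (H2).

\begin{prop}\label{p.blowup}
For every $\e$ as in~\eqref{e}, there are smooth nonnegative data for which the existence time $\overline T$ is finite, $\inf_{[0,\overline T)}L>0$, and the densities are unbounded.
\end{prop}

\begin{proof}
We have $r_C^1=\beta C-\gamma$ with $\beta\ge\beta_*:=\min(m_C^1,\delta k_C^1/4)$. Let $M:=3/(\eps_C\kappa\beta_*)$, $L^0:=\Pi\kappa\eps_CM+2$ and $P^0=N^0=0$. For small $r>0$, let $C^0\ge0$ have mass $M$ and be supported within distance $r/3$ of $X_1(0)$. Below, $K$ does not depend on $r$.

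As long as $\int(P+N+C)\le M+1$ and $1\le L\le L^0+1$, we have $|\Psi|+|\pt_x\Psi|\le K$ and $r_U^\G\ge-K$. The mass balances then give $\int(P+N+C)\le M+Kt$ and $\int_0^tr_C^1\le\eps_CM+Kt$, whence $2-Kt\le L\le L^0+Kt$. So these bounds hold for $t<\min(t_0,\overline T)$, with $t_0>0$ independent of $r$.

Let $m(t):=\int Ce^{(x-X_1)/r}dx$, so that $m(0)\ge2M/3$. Integrating by parts twice and using $\dot X_1=-\kappa r_C^1$, we find
\[
\eps_C\dot m\ge\frac{C(X_1)}r\big(\eps_C\kappa\beta m-1-Kr\big)+C(X_0)e^{-L/r}\Big(\frac1r-K\Big)+m\Big(\frac1{r^2}-\frac Kr\Big).
\]
For small $r$, this yields $\eps_C\dot m\ge m/(2r^2)$ as long as $m\ge2M/3$. Since $m\le M+1$, we must have $\overline T<t_0$ for small $r$. We conclude with Proposition~\ref{p.local}.
\end{proof}

\section{The limit problem at fixed width}\label{s.limit}

\subsection{A maximum principle for the primitive of the charge}

Given $\sigma,\hat\alpha_0,\hat\alpha_1>0$ and $w,\varrho\in\X$ with $\varrho\ge0$, we consider
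\be\label{screen}
-\phi''+\varrho\phi=\sigma w,\qquad\phi(0)=\hat\alpha_0\phi'(0),\qquad\phi(1)=-\hat\alpha_1\phi'(1).
\ee

\begin{lem}\label{l.green}
For each $y\in[0,1]$ there is a probability measure $\mathbb P_y$ on $[0,1]$ such that, for any primitive $q$ of $w$,
\be\label{rep}
\phi'(y)=\sigma\int\big(q(z)-q(y)\big)\,d\mathbb P_y(z).
\ee
Moreover $\mathbb P_y(\{0\})\ge\vartheta$, where $\vartheta>0$ only depends on bounds for $\hat\alpha_\G$, $1/\hat\alpha_\G$ and $\|\varrho\|$.
\end{lem}

\begin{proof}
Let $g_0,g_1$ solve $g''=\varrho g$ with $(g_0,g_0')(0)=(\hat\alpha_0,1)$ and $(g_1,g_1')(1)=(\hat\alpha_1,-1)$. These functions are positive and convex, so $g_0'\ge1$ and $-g_1'\ge1$. The Wronskian $\mathcal W:=g_0'g_1-g_0g_1'$ is a positive constant, and
\[
\phi(y)=\frac\sigma{\mathcal W}\Big(g_1(y)\int_0^yg_0w+g_0(y)\int_y^1g_1w\Big),\qquad
\phi'(y)=\frac\sigma{\mathcal W}\Big(g_1'(y)\int_0^yg_0w+g_0'(y)\int_y^1g_1w\Big).
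\]
With $\tilde q:=q-q(y)$, integration by parts gives
\[
\int_0^yg_0w=-\hat\alpha_0\tilde q(0)-\int_0^yg_0'\tilde q,\qquad\int_y^1g_1w=\hat\alpha_1\tilde q(1)-\int_y^1g_1'\tilde q.
\]
This is~\eqref{rep}, where $\mathcal W\,\mathbb P_y$ has the atoms $-\hat\alpha_0g_1'(y)$ at $0$ and $\hat\alpha_1g_0'(y)$ at $1$, the density $-g_1'(y)g_0'(z)$ on $(0,y)$ and the density $-g_0'(y)g_1'(z)$ on $(y,1)$. All these quantities are positive, and the total mass is $-g_1'(y)g_0(y)+g_0'(y)g_1(y)=\mathcal W$. Finally, $\mathbb P_y(\{0\})\ge\hat\alpha_0/\mathcal W$, and $\mathcal W$ is bounded in terms of $\hat\alpha_\G$ and $\|\varrho\|$.
\end{proof}

In particular, \emph{whatever the size of $\varrho$},
\be\label{phibound}
\|\phi'\|\le\sigma[w],\qquad\|\phi\|\le(1+\hat\alpha_0)\sigma[w].
\ee
The next lemma converts the decay of $[w]$ into the decay of $\|w\|$.

\begin{lem}\label{l.upgrade}
Let $w$ be a mild solution of $\pt_sw=d\Delta w+f$ on $[0,\infty)$. Assume that
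\[
\|w(0)\|\le a,\qquad\|f(s)\|_\Y\le M(\|w(s)\|+ae^{-\om s}),\qquad[w(s)]\le Mae^{-\om s}.
\]
Then $\|w(s)\|\le Kae^{-\om s}$, with $K=K(d,M,\om)$.
\end{lem}

\begin{proof}
Averaging over an interval of length $r\le1$ gives $\|w\|\le[w]/r+\sqrt r\|w\|_{1/2}$. Let $M_k:=\max_{[k,k+1]}\|w\|$. By Gronwall's lemma $M_0\le Ka$. For $k\ge1$, \eqref{E2} gives
\[
M_k\le K\sqrt r\,(M_{k-1}+M_k)+Kr^{-1}ae^{-\om k}.
\]
For $r$ small enough this implies $M_k\le\frac12e^{-\om}M_{k-1}+Kae^{-\om k}$, and the result follows.
\end{proof}

\begin{prop}\label{p.max}
Let $w$ be continuous on $[0,1]\times[0,T)$, with $\pt_yw$ continuous for $s>0$. Let $\phi(s)$ solve~\eqref{screen} with a coefficient $\varrho(\cdot,s)\ge0$. Assume that, in the weak sense,
\be\label{lin}
\begin{gathered}
\pt_sw=\pt_yI,\qquad I:=\pt_yw+Bw+A\,\pt_y\phi,\\
I=\beta_0w+\mu_0\phi\ \text{ at }y=0,\qquad I=-\beta_1w-\mu_1\phi\ \text{ at }y=1,
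\end{gathered}
\ee
where all the coefficients are continuous and $A,\beta_\G,\mu_\G\ge0$.
\begin{enumerate}[(a)]
\item The function $s\mapsto[w(s)]$ is nonincreasing.
\item Assume moreover that $T=\infty$, that $\varrho,A,|B|,\beta_\G,\mu_\G,\sigma,\hat\alpha_\G\le M$ and that $A,\mu_1,\sigma,\hat\alpha_\G\ge1/M$. Then $\|w(s)\|\le Ke^{-\om s}\|w(0)\|$, where $K,\om>0$ only depend on $M$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $q(y,s):=\int_0^yw(z,s)\,dz+\int_0^sI(0,r)\,dr$ satisfies $\pt_yq=w$ and $\pt_sq=I$. Fix $s>0$ and set $\om:=\sigma\vartheta\min(\min_yA,\hat\alpha_1\mu_1)\ge0$. Let $y_+$ be a maximum point of $q(\cdot,s)$. We claim that
\be\label{claim}
\pt_sq(y_+)\le-\om\big(q(y_+)-q(0)\big).
\ee
By Lemma~\ref{l.green}, $\pt_y\phi(y_+)\le-\sigma\vartheta\,(q(y_+)-q(0))\le0$. We consider three cases.
\begin{enumerate}[($\circ$)]
\item If $0<y_+<1$, then $w=0$ and $\pt_yw\le0$ at $y_+$, so $I(y_+)\le A\,\pt_y\phi(y_+)$.
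\item If $y_+=1$, then $w(1)\ge0$, so $I(1)\le-\mu_1\phi(1)=\mu_1\hat\alpha_1\pt_y\phi(1)$.
\item If $y_+=0$, then $w(0)\le0$, so $I(0)\le\mu_0\hat\alpha_0\pt_y\phi(0)\le0$.
\end{enumerate}
This proves~\eqref{claim}. Applying it to $-w$, we get $\pt_sq(y_-)\ge\om(q(0)-q(y_-))$ at any minimum point $y_-$. The functions $\max_yq$ and $\min_yq$ are locally Lipschitz continuous for $s>0$, and their derivatives are almost everywhere equal to $\pt_sq(y_\pm)$. Subtracting the two inequalities, we obtain
\[
\frac d{ds}[w]\le-\om[w].
\]
This gives (a). In case (b), $\om$ is bounded from below in terms of $M$. Moreover, by~\eqref{phibound}, equation~\eqref{lin} reads $\pt_sw=\Delta w+f$ with $\|f\|_\Y\le K\|w\|$. We conclude with Lemma~\ref{l.upgrade}.
\end{proof}

\subsection{Steady states}

We now solve $\Delta u+F(u,L;0)=0$. In this subsection we use the variable $x\in[0,L]$. As $r_N^0=0$, the flux of electrons vanishes and $N=\nu e^{\Psi-V}$. For $U=P$ or $C$ and $z=z_U$, the flux is a constant $-j_U$ and $(u_Ue^{z\Psi})'=j_Ue^{z\Psi}$. Together with the boundary conditions, this gives
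\be\label{formula}
\begin{gathered}
j_U=\frac{e^{z\Psi(L)}\gamma_U^1/\beta_U^1-e^{z\Psi(0)}\gamma_U^0/\beta_U^0}{e^{z\Psi(0)}/\beta_U^0+\int_0^Le^{z\Psi}+e^{z\Psi(L)}/\beta_U^1},\\
u_U(0)=\frac{\gamma_U^0+j_U}{\beta_U^0},\qquad u_U(L)=\frac{\gamma_U^1-j_U}{\beta_U^1}.
\end{gathered}
\ee
Thus $P$ and $c$ are explicit functions of $\Psi$. Since $\gamma_P^0=0$, we have $j_P>0$. The function $\pi:=Pe^{3\Psi}$ is therefore positive and increasing, and
\be\label{pibound}
P(L)<\frac{\gamma_P^1}{\beta_P^1}<P^m,\qquad\pi\le\pi(L)\le\overline\pi:=e^{3V}P^mk_P^1/m_P^1.
\ee

\begin{prop}\label{p.steady}
For each $L>0$ there is a steady state $u_*(L)=(P_*,c_*,N_*)$. Its potential satisfies $-K(1+L^2)\le\Psi\le\overline\Psi$ and $\Psi''\le K$, where $K$ and $\overline\Psi$ do not depend on $L$. The quantities $\|u_*\|_{1/2}$, $1/\min P_*$ and $1/(P^m-P_*|_{x=L})$ are positive and locally bounded with respect to $L\in(0,\infty)$.
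\end{prop}

\begin{proof}
Given $\Psi\in\mathcal C([0,L])$, we define $\pi$ by the above formulas, and we let $\tilde\Psi$ solve
\[
-\lambda^2\tilde\Psi''=3\pi e^{-3\tilde\Psi}-\nu e^{\tilde\Psi-V}-5,\qquad(\tilde\Psi-\alpha_0\tilde\Psi')(0)=0,\qquad(\tilde\Psi+\alpha_1\tilde\Psi')(L)=V.
\]
This is the Euler--Lagrange equation of a strictly convex coercive functional, so $\tilde\Psi$ is well defined. At an interior maximum point of $\tilde\Psi$ we have $3\overline\pi e^{-3\tilde\Psi}\ge5$. At a boundary maximum point we have $\tilde\Psi\le\max(0,V)$. Hence $\tilde\Psi\le\overline\Psi:=\max(0,V,\frac13\log(3\overline\pi/5))$. It follows that $\tilde\Psi''\le K$ and, by comparison with a parabola, that $\tilde\Psi\ge-K(1+L^2)$.

The map $\Psi\mapsto\tilde\Psi$ thus has its range in a bounded subset of $\mathcal C^2([0,L])$. It is continuous by uniqueness. Schauder's theorem provides a fixed point, which defines a steady state. The remaining bounds follow from~\eqref{formula} and~\eqref{pibound}.
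\end{proof}

We will see in Corollary~\ref{c.ift} that $u_*(L)$ is unique. By~\eqref{formula} we have $j_C=-\hat r_C^1$, so that $G(L)=g(u_*(L),L;0)$.

\begin{prop}\label{p.asympt}
\begin{enumerate}[(a)]
\item As $L\downarrow0$, we have $G(L)\to G_0$, and $u_*(L)$ tends uniformly to the constant vector $u^\circ$ with components $(\gamma_U^0+\gamma_U^1)/(\beta_U^0+\beta_U^1)$, evaluated at $\psi_0^\circ,\psi_1^\circ$.
\item We have $G(L)<0$ for $L$ large enough.
\end{enumerate}
\end{prop}

\begin{proof}
For $L\le1$, $\Psi$ and $\Psi''$ are uniformly bounded. By the boundary conditions, $\Psi$ tends uniformly to $\psi_0^\circ=V+\psi_1^\circ$, and (a) follows from~\eqref{formula}.

We now prove (b). The constants below do not depend on $L\ge1$. We write $j:=j_P$ and $\Theta:=1+\max(0,\log(1/j))$. Recall that $\Psi\le\overline\Psi$, $N\le K$ and $\Psi''\le K$.

\step{Step 1. We have $\psi_0^2+\psi_1^2\le K\Theta$.} If the minimum of $\Psi$ is attained at the boundary, it is at least $\min(0,V)$. At an interior minimum point, $3P\le5+N\le K$, while $\pi\ge\pi(0)=je^{3a_P^0\psi_0}/m_P^0$. In both cases
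\be\label{minPsi}
\overline\Psi-\min\Psi\le K(\Theta+|\psi_0|).
\ee
Assume that $\Psi(0)<\min(0,V)$. Then $\Psi'(0)<0$ and the minimum is interior, so $\Psi'$ has a first zero $x_1$. On $(0,x_1)$ we have $\Psi'\Psi''\ge K\Psi'$. Integrating, we get $\Psi'(0)^2\le2K(\overline\Psi-\min\Psi)$. The same argument applies at $x=L$ if $\Psi(L)<\min(0,V)$. Since $|\psi_\G|=\alpha_\G|\Psi'|$ at the corresponding end, we have in all cases $\psi_0^2+\psi_1^2\le K(1+\overline\Psi-\min\Psi)$. With~\eqref{minPsi}, this proves the claim.

\step{Step 2. We have $j\to0$ as $L\uparrow\infty$.} From $N'=N\Psi'$, $P'+3P\Psi'=j$ and the Poisson equation,
\[
\Big(P+N+5\Psi-\frac{\lambda^2}2(\Psi')^2\Big)'=j.
\]
Integrating and using~\eqref{pibound} and Step 1, we obtain
\[
jL\le K+5|\psi_0|+\frac{\lambda^2\psi_0^2}{2\alpha_0^2}\le K\Theta,
\]
which forces $j\to0$.

\step{Step 3. Conclusion.} By Steps 1 and 2, $e^{K|\psi_\G|}=j^{-o(1)}$ for every fixed $K$. We have $\beta_P^1\ge\min(m_P^1,k_P^1)$, and $\gamma_P^1/\beta_P^1\ge1/K$ because $\psi_1\le K$. Hence $P(L)\ge1/K$ for large $L$, by~\eqref{formula}. Since $\pi(0)\le Kj$, we deduce
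\[
e^{\overline\Psi}\int_0^Le^{2\Psi}\ge\int_0^Le^{3\Psi}=\frac{\pi(L)-\pi(0)}j\ge j^{-1+o(1)}.
\]
Formula~\eqref{formula} for $U=C$ now gives $|j_C|e^{-5a_d\psi_0}\le j^{1-o(1)}\to0$. As $k_d>0$, this proves (b).
\end{proof}

\subsection{Global stability}

From now on we use the variable $y$ again, and we fix an interval $[L_-,L_+]\subset(0,\infty)$. All the constants are uniform for $L$ in this interval. We write $u=(p,N)$, where $p:=(P,c)$ collects the ionic densities, and $p_*:=(P_*,c_*)$. For $p\in\X^2$ we set
\be\label{PB}
h(p):=\nu e^{\Phi-V},\qquad\text{where}\quad-\frac{\lambda^2}{L^2}\Phi''+\nu e^{\Phi-V}=3P-5,
\ee
with the boundary conditions of~\eqref{Poisson}. The solution $\Phi$ exists and is unique by convexity. It is bounded in terms of $\|P\|$ by the maximum principle. By the implicit function theorem $h$ is smooth, and it is Lipschitz continuous on bounded sets. Notice that $N_*=h(p_*)$.

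The limit $\e\to0$ splits~\eqref{S} into an \emph{electronic problem}, in which $p$ is a parameter and $\tau=s/\eps$,
\be\label{fast}
\pt_\tau N=\Delta N+F_N\big((p,N),L;0\big),
\ee
and an \emph{ionic problem},
\be\label{slow}
\eps_U\pt_su_U=\Delta u_U+F_U\big((p,h(p)),L;0\big),\qquad U=P,C.
\ee
The function $h(p)$ is a steady state of~\eqref{fast}, and $p_*$ is a steady state of~\eqref{slow}. Both problems have local mild solutions. By~\eqref{E5}, these have a continuous $y$-derivative for positive times.

\begin{prop}\label{p.stab}
For every $M>0$ there exist $K,\om>0$ such that:
\begin{enumerate}[(a)]
\item If $\|p\|,\|N(0)\|\le M$, the solution of~\eqref{fast} is global and
\[
\|N(\tau)-h(p)\|\le Ke^{-\om\tau}\|N(0)-h(p)\|.
\]
\item If $\|p(0)\|\le M$, the solution of~\eqref{slow} is global and
\[
\|p(s)-p_*\|\le Ke^{-\om s}\|p(0)-p_*\|.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use Proposition~\ref{p.max} with $\hat\alpha_\G=\alpha_\G/L$.

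\step{Step 1. Electrons.} Let $w:=N-h(p)$ and $\phi:=\Phi-\Psi$. Then~\eqref{screen} holds with $\varrho=0$ and $\sigma=L^2/\lambda^2$, and~\eqref{lin} holds with
\[
A=h(p),\quad B=-\pt_y\Psi,\quad\beta_0=\mu_0=0,\quad\beta_1=Lm_N,\quad\mu_1=Lm_N\nu\int_0^1e^{\Psi(1)-V+r\phi(1)}dr.
\]
By Proposition~\ref{p.max}(a) and~\eqref{phibound}, $\Psi$ is bounded in $\mathcal C^1$ on the interval of existence, by a constant which only depends on $M$. Hence all the coefficients are bounded, and $A$ and $\mu_1$ are bounded from below. The solution is global by Gronwall's lemma, and (a) follows from Proposition~\ref{p.max}(b).

\step{Step 2. Cations.} In~\eqref{slow} we have $\Psi=\Phi$, and the equation for $P$ does not involve $c$. Let $\Psi_*$ be the potential of $u_*$, and set $w:=P-P_*$, $\phi:=3(\Psi-\Psi_*)$. Then~\eqref{screen} holds with
\[
\sigma=\frac{9L^2}{\lambda^2},\qquad\varrho=\frac{L^2\nu}{\lambda^2}\int_0^1e^{\Psi_*-V+r\phi/3}dr>0,
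\]
and~\eqref{lin} holds with $A=P_*$, $B=3\pt_y\Psi$, $\beta_\G=L\beta_P^\G(\psi_\G)$ and
\[
\mu_\G=\frac L3\int_0^1(\pt_\psi r_P^\G)\big(P_*(\G),\psi_{\G*}+r\phi(\G)/3\big)\,dr .
\]
Here $\psi_{\G*}$ are the drops of $\Psi_*$. The point is that the derivative is taken at the \emph{steady} density. Since $P_*>0$ and $P_*(1)<P^m$,
\[
\pt_\psi r_P^0=3b_P^0m_P^0e^{3b_P^0\psi}P_*(0)>0,\qquad
\pt_\psi r_P^1=3b_P^1m_P^1e^{3b_P^1\psi}P_*(1)+3a_P^1k_P^1e^{-3a_P^1\psi}\big(P^m-P_*(1)\big)>0 .
\]
We can argue as in Step 1. With $a:=\|p(0)-p_*\|\le K$, we find that $P$ is global and that
\be\label{Pdecay}
\|P(s)-P_*\|+\|\Psi(s)-\Psi_*\|_{\mathcal C^1}\le Kae^{-\om s}.
\ee

\step{Step 3. Vacancies.} The equation for $c$ is linear with bounded coefficients, so $c$ is global. Let $w:=c-c_*$ and $\zeta:=e^{2\Psi_*}w$. We have
\[
\eps_C\pt_sw=\pt_y\big(e^{-2\Psi_*}\pt_y\zeta+2c\,\pt_y(\Psi-\Psi_*)\big),
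\]
and the outgoing fluxes are $L\beta_C^\G(\psi_{\G*})w+O\big(ae^{-\om s}(1+|w|)\big)$, by~\eqref{Pdecay}. We test with $\zeta$. Using $\beta_C^\G>0$ and $\zeta(\G)^2\le K\|\zeta\|_{L^2}\|\zeta\|_{H^1}$, we find that $Q:=\int_0^1e^{2\Psi_*}w^2$ satisfies
\[
\frac{dQ}{ds}+\frac1K\|\zeta\|_{H^1}^2\le Kae^{-\om s}\big(1+\sqrt Q\big)\|\zeta\|_{H^1}.
\]
Hence $dQ/ds\le-Q/K+Ka^2e^{-2\om s}(1+Q)$. After decreasing $\om$, this gives $[w]\le K\sqrt Q\le Kae^{-\om s}$. Lemma~\ref{l.upgrade} completes the proof.
\end{proof}

\begin{coro}\label{c.ift}
\begin{enumerate}[(a)]
\item Proposition~\ref{p.stab} remains true if $F(\cdot,L;0)$, $h$ and $u_*$ are replaced by $D_uF(u_*,L;0)$, $Dh(p_*)$ and $0$.
\item The steady state $u_*(L)$ is unique. There is $\te_*>0$ such that, for $L\in[L_-,L_+]$ and small $|\e|$, the equation $\Delta u+F(u,L;\e)=0$ has exactly one solution $u_*(L;\e)$ with $\|u-u_*(L)\|\le\te_*$. This solution is a smooth function of $(L,\e)$ with values in $\mathcal C^{0,1/2}$. In particular, $u_*$ and $G$ are smooth functions of $L$.
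\end{enumerate}
\end{coro}

\begin{proof}
Differentiating $\Delta h(p)+F_N((p,h(p)),L;0)=0$ shows that $Dh(p_*)p$ is a steady state of the linearized electronic problem with parameter $p$. By the chain rule, the associated ionic problem is the linearization of~\eqref{slow} at $p_*$. The flows of~\eqref{fast} and~\eqref{slow} are differentiable with respect to the initial data. Their derivatives at the steady states are the linearized flows, and they are bounded by $Ke^{-\om\tau}$ and $Ke^{-\om s}$ by Proposition~\ref{p.stab}. This proves (a).

By Proposition~\ref{p.stab}, any steady state satisfies $N=h(p)$ and then $p=p_*$. In the same way, (a) shows that $\Delta+D_uF(u_*,L;0)$ is injective. We write the stationary equation as $u-(1-\Delta)^{-1}(u+F(u,L;\e))=0$. The operator $(1-\Delta)^{-1}$ maps $\Y$ into $\mathcal C^{0,1/2}$, hence compactly into $\X$. By the Fredholm alternative, the derivative of the left hand side at $(u_*(L),L;0)$ is invertible. The implicit function theorem, the uniqueness for $\e=0$ and the compactness of $[L_-,L_+]$ give (b).
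\end{proof}

\section{Long time behaviour of the full system}\label{s.full}

The interval $[L_-,L_+]$ is still fixed, and the constants may depend on it.

\subsection{Separation of the time scales}

The following lemma will be applied to the solution and then to its time derivative.

\begin{lem}\label{l.tikh}
Let $R\ge1$. There is $R'$ such that, for every $\te\in(0,1]$, there exist $T\ge2$ and $\rho\in(0,1]$ with the following property. Let $L\in[L_-,L_+]$, and let $(F_0,u_0)$ be either $(F(\cdot,L;0),u_*(L))$ or $(D_uF(u_*(L),L;0),0)$. Let $\eps\le\rho$ and $s_1\le2T$, and let $u$ be a mild solution on $[0,s_1]$ of
\[
\E\pt_su=\Delta u+F_0(u)+\RR(s),\qquad\|u(0)\|_{1/2}\le R.
\]
Assume that $\|\RR(s)\|_\Y\le\rho$ for every $s$ such that $\max_{[0,s]}\|u\|\le R'$. Then
\[
\|u(s)\|\le R'\quad\text{for }0\le s\le s_1,\qquad\|u(s)-u_0\|_{1/2}\le\te\quad\text{for }T\le s\le s_1.
\]
\end{lem}

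\begin{proof}
We write $u=(p,N)$ and $u_0=(p_0,h(p_0))$. In the linear case $h$ stands for $Dh(p_*)$. Proposition~\ref{p.stab} is available in both cases.

\step{Step 1. Choice of the constants.} Let $\overline p$ solve the ionic problem with initial value $p(0)$. There is $R_1=R_1(R)$ such that $\|\overline p\|\le R_1-1$ at all times. Let $R_2:=R+1+\sup_{\|p\|\le R_1}\|h(p)\|$, the supremum being also taken over $L$ and over the two cases. Consider the solutions of the electronic problem with $\|p\|\le R_1$ and $\|N(0)\|\le R_2$. They are bounded by some constant $R_3-1$. There is $\tau_0$ such that their distance to $h(p)$ is divided by $4R_2$ at time $\tau_0$. We set $R':=\max(R_1,R_3)$.

Given $\te'>0$, to be fixed in Step 4, we choose $T\ge2$ such that $\|\overline p(s)-p_0\|\le\te'$ for $s\ge T-1$. Below, $o(1)$ denotes a quantity which tends to $0$ with $\rho$, for fixed $R$ and $T$. Let $[0,s_2]\subset[0,s_1]$ be the largest interval on which $\|p\|\le R_1$ and $\|N\|\le R_3$. By~\eqref{E3}, we have $\|p(s')-p(s)\|\le K_T|s'-s|^{1/4}$ on this interval.

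\step{Step 2. The electrons stay near equilibrium.} Let $\sigma_k:=k\eps\tau_0$ and $d_k:=\|N(\sigma_k)-h(p(\sigma_k))\|$. Assume that $\sigma_k\le s_2$ and $\|N(\sigma_k)\|\le R_2$, so that $d_k\le2R_2$. On $J_k:=[\sigma_k,\sigma_{k+1}]\cap[0,s_2]$, $p$ varies by $o(1)$. In the time $\tau=s/\eps$, the function $N$ thus solves the electronic problem with parameter $p(\sigma_k)$, up to an error $o(1)$ in $\Y$, during a time at most $\tau_0$. By Gronwall's lemma, it differs by $o(1)$ from the exact solution with the same initial value. Hence
\[
\|N\|\le R_3-1+o(1),\qquad\|N-h(p)\|\le Kd_k+o(1)\qquad\text{on }J_k.
\]
If $\sigma_{k+1}\le s_2$, we also get $d_{k+1}\le d_k/(4R_2)+o(1)\le1$, and so $\|N(\sigma_{k+1})\|\le R_2$. By induction, we have on $[0,s_2]$
\be\label{Nh}
\|N(s)\|\le R_3-1+o(1),\qquad\|N(s)-h(p(s))\|\le K4^{-s/(\eps\tau_0)}+o(1).
\ee

\step{Step 3. The ions follow the ionic problem.} By~\eqref{Nh}, $p$ solves the ionic problem up to an error $K4^{-s/(\eps\tau_0)}+o(1)$ in $\Y$. Since
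\[
\int_0^s\big(1+(s-r)^{-1/2}\big)4^{-r/(\eps\tau_0)}dr\le K\sqrt\eps,
\]
estimate~\eqref{E1} and Gronwall's lemma give $\|p-\overline p\|=o(1)$ on $[0,s_2]$. For small $\rho$, both inequalities defining $s_2$ are therefore strict on $[0,s_2]$. Hence $s_2=s_1$.

\step{Step 4. Conclusion.} On $[T-1,s_1]$ we have $\|u-u_0\|\le K\te'+o(1)$, with $K$ independent of $\te'$ and $T$. Moreover $\E\pt_s(u-u_0)=\Delta(u-u_0)+f$ with $\|f\|_\Y\le K\|u-u_0\|+\rho$. We apply~\eqref{E2} on $[s-1,s]$ for the ions and on $[s-\eps,s]$ for the electrons. This gives $\|u(s)-u_0\|_{1/2}\le K\te'+o(1)$ for $s\ge T$. It remains to choose $\te'$ and then $\rho$.
\end{proof}

\begin{prop}\label{p.slow}
Let $R\ge1$. There is $R'$ such that, for every $\te>0$, there exist $T,\epsilon_0>0$ with the following property. Let $|\e|\le\epsilon_0$, and let $(u,L)$ solve~\eqref{S} on $[0,s_1]$, with $\|u(0)\|_{1/2}\le R$ and $L_-\le L\le L_+$. Then $\|u\|\le R'$ on $[0,s_1]$ and
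\be\label{close}
\|u(s)-u_*(L(s))\|\le\te,\qquad\big|g(u(s),L(s);\e)-G(L(s))\big|\le\te\qquad\text{for }T\le s\le s_1.
\ee
\end{prop}

\begin{proof}
We may assume that $R\ge1+\max_L\|u_*(L)\|_{1/2}$. Let $R',T,\rho$ be given by Lemma~\ref{l.tikh} for a tolerance $\te'\le1$. Assume that $kT\le s_1$ and $\|u(kT)\|_{1/2}\le R$. On $[kT,(k+2)T]\cap[0,s_1]$ we freeze the width at $L(kT)$, so that
\[
\RR=F(u,L;\e)-F(u,L(kT);0).
\]
As long as $\|u\|\le R'$, we have $|\pt_sL|\le K\delta$, and thus $\|\RR\|_\Y\le K(1+T)|\e|\le\rho$ for small $\epsilon_0$. The lemma gives $\|u\|\le R'$ on this interval, and $\|u-u_*(L(kT))\|_{1/2}\le\te'$ from time $(k+1)T$ on. In particular $\|u((k+1)T)\|_{1/2}\le R$, and we can iterate. Since $u_*$ and $g$ are Lipschitz continuous, both quantities in~\eqref{close} are at most $K(\te'+(1+T)|\e|)$. We choose $\te'$ and then $\epsilon_0$.
\end{proof}

\subsection{Convergence of trapped solutions}

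We set $\tilde G(L):=L^2G(L)$.

\begin{prop}\label{p.conv}
For every $\om>0$ there exist $\te,\epsilon_0>0$ with the following property. Let $|\e|\le\epsilon_0$, and let $(u,L)$ be a solution of~\eqref{S} such that $L_-\le L\le L_+$ and $\|u-u_*(L)\|\le\te$ on some interval $[s_0,\infty)$, $s_0>0$. Then $(u,L)$ converges in $\X^3\times\R$ to a steady state $(u_\infty,L_\infty)$ of~\eqref{S}. If $\tilde G'(L_\infty)\le-2\om$, the error is $O(e^{-\om\delta s})$.
\end{prop}

\begin{proof}
We take $\te\le1$. Let $u_*'=du_*/dL$ and
\[
\xi:=\pt_sL,\qquad W:=\pt_su-\xi\,u_*'(L).
\]

\step{Step 1. Equations for $\xi$ and $W$.} We have $|\xi|\le K\delta$. Differentiating the second equation of~\eqref{S} and the identity $\tilde G(L)=L^2g(u_*(L),L;0)$, we get
\be\label{xi}
\big|\pt_s\xi-\delta\tilde G'(L)\xi\big|\le K\delta\big(\|W\|+(\te+|\e|)|\xi|\big).
\ee
We next differentiate the first equation of~\eqref{S} with respect to $s$. From the result we subtract $\xi$ times the identity $\Delta u_*'+D_uF(u_*,L;0)u_*'+\pt_LF(u_*,L;0)=0$. We also use $\pt_s(\xi u_*')=\pt_s\xi\,u_*'+\xi^2u_*''$ and~\eqref{xi}. For any $\sigma\ge s_0$ and $s\ge\sigma$, we obtain
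\be\label{W}
\begin{gathered}
\E\pt_sW=\Delta W+D_uF\big(u_*(L(\sigma)),L(\sigma);0\big)W+\RR,\\
\|\RR(s)\|_\Y\le K\big(\te+(1+s-\sigma)|\e|\big)\big(\|W\|+|\xi|\big).
\end{gathered}
\ee

\step{Step 2. One time step.} Let $\te_1\in(0,1/2]$, and let $R',T,\rho$ be given by Lemma~\ref{l.tikh} for $R=1$ and the tolerance $\te_1$. These numbers do not depend on $\te$. Let
\[
\sigma_k:=s_0+kT,\qquad A_k:=\max\big(\|W(\sigma_k)\|_{1/2},|\xi(\sigma_k)|\big).
\]
We claim that, for $\te$ and $\epsilon_0$ small enough,
\be\label{onestep}
\begin{gathered}
\|W\|\le R'A_k,\qquad|\xi-\xi(\sigma_k)|\le A_k/2\qquad\text{on }[\sigma_k,\sigma_{k+2}],\\
\|W\|_{1/2}\le\te_1A_k\qquad\text{on }[\sigma_{k+1},\sigma_{k+2}].
\end{gathered}
\ee
Let $A>A_k$. As long as $\|W\|\le R'A$, inequality~\eqref{xi} gives $|\xi-\xi(\sigma_k)|\le A/2$ on $[\sigma_k,\sigma_{k+2}]$, provided $\delta$ is small. By~\eqref{W}, we then have $\|\RR\|_\Y\le K(\te+(1+2T)|\e|)(R'+2)A\le\rho A$. We apply Lemma~\ref{l.tikh} to $W/A$ and let $A\downarrow A_k$. This proves~\eqref{onestep}.

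\step{Step 3. An alternative.} Assume first that $|\xi(\sigma_k)|<\|W(\sigma_k)\|_{1/2}$ for every $k$. Then $A_{k+1}=\|W(\sigma_{k+1})\|_{1/2}\le A_k/2$. By~\eqref{onestep}, $\|W\|+|\xi|=O(2^{-s/T})$.

Otherwise, $A_k=|\xi(\sigma_k)|$ for some $k$. By~\eqref{onestep}, $\xi$ keeps its sign on $[\sigma_k,\sigma_{k+2}]$ (or vanishes identically there), with $|\xi|\ge A_k/2$. Hence
\be\label{cone}
\|W\|_{1/2}\le2\te_1|\xi|\le|\xi|
\ee
on $[\sigma_{k+1},\sigma_{k+2}]$. In particular $A_{k+1}=|\xi(\sigma_{k+1})|$. By induction, $L$ is monotone and~\eqref{cone} holds on $[\sigma_{k+1},\infty)$. Since $L$ is bounded, $\xi$ is integrable, and so is $\|W\|$.

In both cases $\int^\infty(\|\pt_su\|+|\pt_sL|)\,ds<\infty$, so $(u,L)$ converges. By continuous dependence on the data, the limit is a steady state of~\eqref{S}.

\step{Step 4. Rate of convergence.} In the first case of Step 3, the stated rate holds as soon as $\om\delta T\le\log2$. In the second case, \eqref{xi} and~\eqref{cone} give
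\[
\big|\pt_s\xi-\delta\tilde G'(L)\xi\big|\le K\delta(\te_1+\te+|\e|)|\xi|.
\]
We choose $\te_1$, and then $\te$ and $\epsilon_0$, so that $K(\te_1+\te+\epsilon_0)\le\om/2$. If $\tilde G'(L_\infty)\le-2\om$, we get $\pt_s|\xi|\le-\om\delta|\xi|$ for large $s$. We conclude with~\eqref{cone}.
\end{proof}

\subsection{Disappearance of thin layers}

\begin{prop}\label{p.thin}
Assume that $G_0<0$. There is $\te_0>0$ such that, if $|\e|\le\te_0$ and if at some time $L\le\te_0$ and $\|u-u^\circ\|\le\te_0$, then $\|u-u^\circ\|\le1$ afterwards and $L(t)\to0$ in finite time $t$.
\end{prop}

\begin{proof}
Let $w:=u-u^\circ$. We work on the largest interval on which $L\le2\te_0\le1$ and $\|w\|\le1$. There, the Poisson equation gives $\|\pt_y\Psi\|\le KL$ and $|\psi_\G-\psi_\G^\circ|\le KL$, with $K$ independent of $L$ and $\e$. Hence $\|F\|_\Y\le KL$, and~\eqref{E4} yields $\|w-\overline w\|\le K\te_0$.

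Testing~\eqref{S} with $\vhi=1$ and using the definition of $u^\circ$, we obtain
\[
\eps_U\frac{d\overline w_U}{ds}=-L\big(\beta_U^\circ\overline w_U+O(\te_0)\big),\qquad\beta_U^\circ:=\beta_U^0(\psi_0^\circ)+\beta_U^1(\psi_1^\circ)>0.
\]
It follows that $|\overline w_U|\le K\te_0$, whatever the value of $\eps_U$. Thus $\|w\|\le K\te_0$ and $|g-G_0|\le K\te_0$. For small $\te_0$ we get $\|w\|\le1/2$ and $\dot L=\delta g\le\delta G_0/2<0$. Our interval is therefore the whole remaining interval of existence.

As $g$ is bounded, $1/L$ grows at most linearly in $s$, and $s_{\max}=\infty$ by Proposition~\ref{p.local}. Since $\pt_sL\le\delta G_0L^2/2$, we have $L\to0$ as $s\uparrow\infty$. This takes a time at most $2\te_0/(\delta|G_0|)$ in the variable $t$.
\end{proof}

\subsection{Proof of the main results, Theorems~\ref{t.main} and~\ref{t.rate}}

Under (H2) we have $\|u(0)\|_{1/2}\le2R^2$. In each case below we choose $L_-<L_+$ so that the admissible initial widths lie in a compact subset of $(L_-,L_+)$, with $G(L_+)<0$ and $G(L_-)\ne0$. We then apply Proposition~\ref{p.slow} with $\te<\min|G(L_\pm)|$ so small that Proposition~\ref{p.conv} applies, and we decrease $\epsilon_0$ when needed. Let
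\[
s^*:=\sup\{s_1<s_{\max}:\ L_-\le L\le L_+\text{ on }[0,s_1]\}.
\]
We have $\|u\|\le R'$ and $|\pt_sL|\le K\delta$ on $[0,s^*)$. By Proposition~\ref{p.local}, if $s^*$ is finite then $s^*<s_{\max}$ and $L(s^*)\in\{L_-,L_+\}$. Moreover $s^*>T$ for small $\delta$. By~\eqref{close}, $\pt_sL(s^*)$ then has the sign of $G(L(s^*))$. This excludes $L(s^*)=L_+$, and it excludes $L(s^*)=L_-$ if $G(L_-)>0$. We obtain the following alternative.
\begin{enumerate}[(i)]
\item Either $s^*=\infty$. The solution is then global in the variable $t=\int L^2ds$, and $(u,L)$ converges to a steady state of~\eqref{S} by Proposition~\ref{p.conv}. Such a steady state is a travelling wave. Since $\Psi$, $\dot X_0$ and $\dot X_1$ are smooth functions of $(u,L)$, the solution converges to it in the sense of Definition~\ref{d.sol}.
\item Or $s^*<\infty$, $G(L_-)<0$, $L(s^*)=L_-$ and $\|u(s^*)-u_*(L_-)\|\le\te$.
\end{enumerate}

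\begin{proof}[Proof of Theorem~\ref{t.main}]
By Proposition~\ref{p.asympt} we can take $L_+>R$ with $G(L_+)<0$, and $L_-<1/R$ such that $G(L_-)$ has the sign of $G_0$. If $G_0>0$, only (i) is possible. This proves (a).

If $G_0<0$, we also require $L_-\le\te_0$, $\|u_*(L_-)-u^\circ\|\le\te_0/2$, $\te\le\te_0/2$ and $\epsilon_0\le\te_0$, with $\te_0$ as in Proposition~\ref{p.thin}. In case (ii), that proposition applies at time $s^*$. The densities stay bounded and the layer disappears in finite time.

Finally, let $L_c>0$ be such that $G<0$ on $(0,2L_c]$, and assume that $L^0\le L_c$. We repeat the argument with $L_+=2L_c$ and $\te\le\frac12\min_{[L_-,L_+]}|G|$. By~\eqref{close}, $\pt_sL\le-\delta\te L_-^2$ on $[T,s^*)$, which rules out (i). This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.rate}]
We choose $[L_-,L_+]$ slightly larger than $I$, so that $\overline L$ is still the only zero of $G$ in it. Then $G(L_-)>0>G(L_+)$, and (i) holds for all the data under consideration. We take $\te\le\te_*$. By Corollary~\ref{c.ift}, the limit satisfies $u_\infty=u_*(L_\infty;\e)$, and $L_\infty$ is a zero of
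\[
G_\e(L):=g\big(u_*(L;\e),L;\e\big).
\]
As $\e\to0$, $G_\e$ tends to $G$ in $\mathcal C^1([L_-,L_+])$. For small $|\e|$, it has therefore exactly one zero in this interval, and this zero tends to $\overline L$. Hence the limit does not depend on the data.

We have $\tilde G'(\overline L)=\overline L^{\,2}G'(\overline L)<0$. So $\tilde G'(L_\infty)\le-2\om_1$ for small $|\e|$, with $\om_1:=-\tilde G'(\overline L)/4$. We use Proposition~\ref{p.conv} with $\om_1$. Since $s\ge t/L_+^2$, we get the stated rate with $\om=\om_1/L_+^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC10} C.~Bataillon, F.~Bouchon, C.~Chainais-Hillairet, C.~Desgranges, E.~Hoarau, F.~Martin, S.~Perrin, M.~Tupin and J.~Talandier. Corrosion modelling of iron based alloy in nuclear waste repository. \emph{Electrochim. Acta} 55, 2010.

\bibitem{BBCF12} C.~Bataillon, F.~Bouchon, C.~Chainais-Hillairet, J.~Fuhrmann, E.~Hoarau and R.~Touzani. Numerical methods for the simulation of a corrosion model with moving oxide layer. \emph{J. Comput. Phys.} 231, 2012.

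\bibitem{BCZ21} M.~Breden, C.~Chainais-Hillairet and A.~Zurek. Existence of traveling wave solutions for the Diffusion Poisson Coupled Model: a computer-assisted proof. \emph{ESAIM Math. Model. Numer. Anal.} 55, 2021.

\bibitem{CHMV12} V.~Calvez, R.~J.~Hawkins, N.~Meunier and R.~Voituriez. Analysis of a nonlocal model for spontaneous cell polarization. \emph{SIAM J. Appl. Math.} 72, 2012.

\bibitem{CCD25} C.~Canc\`es, C.~Chainais-Hillairet and A.~Dupouy. Finite volumes for a dissipative free boundary problem. arXiv:2509.14908.

\bibitem{CCMRV} C.~Canc\`es, C.~Chainais-Hillairet, B.~Merlet, F.~Raimondi and J.~Venel. Mathematical analysis of a thermodynamically consistent reduced model for iron corrosion. \emph{Z. Angew. Math. Phys.} 74, 2023. arXiv:2201.13193.

\bibitem{CG16} C.~Chainais-Hillairet and T.~O.~Gallou\"et. Study of a pseudo-stationary state for a corrosion model: existence and numerical approximation. \emph{Nonlinear Anal. Real World Appl.} 31, 2016.

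\bibitem{CLV15} C.~Chainais-Hillairet and I.~Lacroix-Violet. On the existence of solutions for a drift-diffusion system arising in corrosion modelling. \emph{Discrete Contin. Dyn. Syst. Ser. B} 20, 2015. arXiv:1212.3279.

\bibitem{CIL22} P.~Constantin, M.~Ignatova and F.-N.~Lee. Existence and stability of nonequilibrium steady states of Nernst--Planck--Navier--Stokes systems. arXiv:2205.11553.

\bibitem{HPR18} A.~Heibig, A.~Petrov and C.~Reichert. Solvability for a drift-diffusion system with Robin boundary conditions. arXiv:1810.00851.

\bibitem{He81} D.~Henry. \emph{Geometric theory of semilinear parabolic equations}. Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{H66} F.~C.~Hoppensteadt. Singular perturbations on the infinite interval. \emph{Trans. Amer. Math. Soc.} 123, 1966.

\bibitem{JL92} W.~J\"ager and S.~Luckhaus. On explosions of solutions to a system of partial differential equations modelling chemotaxis. \emph{Trans. Amer. Math. Soc.} 329, 1992.

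\bibitem{J26} A.~J\"ungel. A review on drift-diffusion equations for memristors: mathematical and numerical analysis. arXiv:2612.01205.

\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva. \emph{Linear and quasilinear equations of parabolic type}. American Mathematical Society, 1968.

\bibitem{MPS88} J.~Mallet-Paret and G.~R.~Sell. Inertial manifolds for reaction diffusion equations in higher space dimensions. \emph{J. Amer. Math. Soc.} 1, 1988.

\bibitem{MVZ} B.~Merlet, J.~Venel and A.~Zurek. Analysis of a one dimensional energy dissipating free boundary model with nonlinear boundary conditions. Existence of weak solutions. arXiv:2212.03642.

\end{thebibliography}

\end{document}
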